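\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[Snaking singularities: a short proof and a correction]{Snaking singularities for the fast diffusion equation: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K67; Secondary 35A21, 35B40}

\begin{abstract}
A theorem of Fila, King, Takahashi and Yanagida asserts that the fast diffusion equation has entire solutions which are singular on a growing curve and uniformly close to an explicit profile near it. We show that the statement is false for some admissible curves. We give a short proof of its full conclusion under a separation condition on the curve, and we show that this condition is necessary up to a logarithmic factor.
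\end{abstract}

\maketitle

\section{Introduction}
This paper concerns positive solutions of
\begin{equation}\label{eq:fde}
 u_t=\Delta u^m,\qquad 0<m<1,
\end{equation}
which are infinite on a growing part of a curve $\Gamma=\xi(\mathbb R)\subset\mathbb R^n$, $n\ge2$. Given a speed $c>0$, put
\[
 \Gamma(t):=\xi((-\infty,ct]),\qquad
 Q:=\{(x,t)\in\mathbb R^{n+1};\ x\notin\Gamma(t)\},
\]
and let $r(x):=\operatorname{dist}(x,\Gamma)$. Fila, King, Takahashi and Yanagida \cite{FKTY} introduced these snaking singularities for the following class of curves.

\begin{condition}\label{con:curve}
The map $\xi\in C^3(\mathbb R;\mathbb R^n)$ is injective and $|\xi'|\equiv1$. For some $K>1$ and $0<r_0<(2K)^{-1}$,
\begin{itemize}
\item[(i)] $|\xi''|,|\xi'''|\le K$ on $\mathbb R$;
\item[(ii)] each $x$ in the tube $T:=\{r<r_0\}$ has exactly one parameter $s(x)$ with $r(x)=|x-\xi(s(x))|$.
\end{itemize}
\end{condition}

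We assume throughout that $m_*:=(n-3)_+/(n-1)<m<1$, and we write
\[
 p:=\frac1{1-m},\qquad q:=mp=p-1,\qquad
 B:=2p-(n-1)=\frac{n-1}{1-m}\Big(m-\frac{n-3}{n-1}\Big).
\]
Then $B>0$. For $x\in T$, the profile found in \cite{FKTY} is
\[
 U:=\Big(\frac{mB}{ch}\Big)^p,\qquad\text{where}\quad
 \sigma:=s(x)-ct,\quad \rho:=\sqrt{r^2+\sigma^2},\quad h:=\rho+\sigma.
\]
The main theorem of that paper \cite[Theorem 1.2]{FKTY} states that, under Condition \ref{con:curve}, for each $0<\varepsilon<1$ there are a positive solution $u\in C^{2,1}(Q)$ of \eqref{eq:fde} and a number $0<\delta<r_0$ such that
\begin{equation}\label{eq:est}
 (1-\varepsilon)U\le u\le(1+\varepsilon)U
 \qquad\text{whenever } 0<r\le\delta \text{ and } \sigma\le\delta .
\end{equation}

\emph{In this generality the statement is false}, as Theorem \ref{th:nec} below shows. The curve must be kept from returning too close to its own past. We measure this by
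\[
 g(s,\ell):=\inf\{|\xi(s)-\xi(s')|;\ s'\le s-\ell\}.
\]

\begin{condition}\label{con:sep}
$\displaystyle M:=\sup_{s\in\mathbb R}\int_1^\infty g(s,\ell)^{-2}\,d\ell<\infty$.
\end{condition}

This holds if, for some $\kappa>0$,
\begin{equation}\label{eq:log}
 |\xi(s)-\xi(s-\ell)|\ge\kappa\sqrt{\ell}\,\log(1+\ell)
 \qquad(s\in\mathbb R,\ \ell\ge1).
\end{equation}
In particular it holds for lines, helices, Lipschitz graphs and all other chord-arc curves. With this one added hypothesis we obtain the whole conclusion of \cite{FKTY}, and a single solution serves for every $\varepsilon$.

\begin{theorem}\label{th:main}
Let $n\ge2$, $m_*<m<1$ and $c>0$, and let Conditions \ref{con:curve} and \ref{con:sep} hold. Then \eqref{eq:fde} has a positive solution $u\in C^{2,1}(Q)$ such that, for every $0<\varepsilon<1$, the estimate \eqref{eq:est} holds with some $0<\delta<r_0$. Consequently $u(\cdot,t)$ is singular on $\Gamma(t)$ at all times $t\in\mathbb R$.
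\end{theorem}

Apart from the logarithm, \eqref{eq:log} is forced by the conclusion.

\begin{theorem}\label{th:nec}
Let $n\ge2$, $m_*<m<1$ and $c>0$, and let Condition \ref{con:curve} hold. If a positive solution $u\in C^{2,1}(Q)$ of \eqref{eq:fde} satisfies \eqref{eq:est} for some $0<\varepsilon<1$ and $0<\delta<r_0$, then there is $\kappa>0$ such that
\begin{equation}\label{eq:sqrt}
 |\xi(s)-\xi(s-\ell)|\ge\kappa\sqrt\ell\qquad(s\in\mathbb R,\ \ell\ge1).
\end{equation}
\end{theorem}

Consider a smooth U-shaped curve, made of two parallel half-lines joined by a compact arc. It satisfies Condition \ref{con:curve}, but $|\xi(s)-\xi(-s)|$ is bounded. Hence it is a counterexample to \cite[Theorem 1.2]{FKTY} for all admissible $n$, $m$, $c$ and $\varepsilon$. The argument there breaks down in Subsection 3.3 (we use the numbering of the arXiv version). A function $u^+\ge U$ is taken to be bounded on a shell $r_1<r<r_2$, whereas $U$ grows like $|\sigma|^p$ on that shell as $\sigma\to-\infty$. This step needs replacing for every curve.

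We recall some related work. For $m>(n-2)/n$, Chasseigne and V\'azquez \cite{CV} constructed solutions with expanding strongly singular sets. They also showed that a strong singularity radiates at least like a multiple of $(t/|x|^2)^p$. Theorem \ref{th:nec} rests on the same effect, which we establish for curves in the larger range $m>m_*$. Moving point singularities were constructed in \cite{FTY,FMTY1} and anisotropic ones in \cite{FMTY2}. We know of no construction of solutions satisfying \eqref{eq:est} other than that of \cite{FKTY}.

Our proof is short because no cut-off gluing is needed. One super-solution is defined on all of $Q$ by
\[
 Z\approx\Big(1+\int_{-\infty}^t\operatorname{dist}(x,\Gamma(\tau))^{-2}\,d\tau\Big)^p .
\]
It only has to match $U$ up to a constant factor, so crude derivative bounds suffice to verify it. The sharp constant then comes from two local comparison functions. They are given by one formula and checked by one computation, valid at the head and along the tail alike. From \cite{FKTY} we take the profile $U$, the formulas for the derivatives of $s(x)$, the factors $1\pm\varepsilon$, the idea of subtracting a term of order $|\sigma|^q$ from $U^m$, and the use of an exhaustion. No result of \cite{FKTY} is assumed.

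Section 2 shows that $U$ is an approximate solution. The comparison functions are built in Section 3, and Theorem \ref{th:main} is proved in Section 4. The rest is not needed for that theorem: Section 5 proves Theorem \ref{th:nec}, Section 6 is a discussion, and Appendix \ref{sec:app} records a topological fact.

\section{Approximate solution}
We use that $|\xi(s)|\to\infty$ as $|s|\to\infty$. Under Condition \ref{con:sep} this is clear, since the monotonicity of $g$ in $\ell$ gives $|s-s'|-1\le M|\xi(s)-\xi(s')|^2$. By Appendix \ref{sec:app} it also follows from Condition \ref{con:curve} alone. Thus $Q$ is open, and
\[
 d(x,t):=\operatorname{dist}(x,\Gamma(t))
\]
is continuous, nonincreasing in $t$ and positive on $Q$. In Sections 2--4, the constants $C$ and those in $O(\cdot)$ depend only on $n$, $m$, $c$ and the curve.

\subsection{The nearest point}
For $x\in T$, put $y:=x-\xi(s(x))$ and $j:=1-y\cdot\xi''$, where derivatives of $\xi$ are evaluated at $s(x)$. Then
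\[
 y\cdot\xi'=0,\qquad j>1/2,\qquad j=1+O(r).
\]
The function $s(x)$ is locally bounded, and hence continuous by its uniqueness. The implicit function theorem, applied to $y\cdot\xi'=0$, gives $s\in C^2(T)$ and $j\nabla s=\xi'$. Take the divergence of this identity, using $\xi'\cdot\xi''=0$ and $\nabla j=-\xi''-(y\cdot\xi''')\nabla s$. Together with $r^2=|y|^2$, this yields
\begin{equation}\label{eq:geo}
 \nabla s=\frac{\xi'}j,\qquad \Delta s=\frac{y\cdot\xi'''}{j^3}=O(r),\qquad
 \nabla r^2=2y,\qquad \operatorname{div}y=n-\frac1j .
\end{equation}
If $|x-\xi(s')|<r_0$, then the segment from $\xi(s')$ to $x$ lies in $T$, where $|\nabla s|\le2$. So $|s(x)-s'|\le2|x-\xi(s')|$. It follows that
\begin{equation}\label{eq:d}
 \max\big\{r,\min\{r_0,\sigma/2\}\big\}\le d\le r+\sigma_+\qquad\text{on }T\times\mathbb R,
\end{equation}
the upper bound being the triangle inequality.

\subsection{The equation for $U$}
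We work in the set
\[
 N:=\{(x,t)\in Q;\ x\in T,\ \sigma<1\},
\]
on which
\begin{equation}\label{eq:h}
 0<h\le r+2\sigma_+<3,\qquad r^2=h^2-2\sigma h,\qquad r^2+h^2=2\rho h .
\end{equation}

\begin{lemma}\label{lem:U}
In $N$ we have $U_t=qBU^m/(\rho h)>0$ and $\Delta U^m=(1+O(r))U_t$.
\end{lemma}

\begin{proof}
The first formula follows from $h_t=-ch/\rho$ and $U^{1-m}=mB/(ch)$. By \eqref{eq:geo}, $\rho\nabla\rho=y+\sigma\nabla s$ and $\rho\nabla h=y+h\nabla s$, and both sums are orthogonal. Hence
\[
 |\nabla\rho|^2=1+O(r),\qquad
 \rho^2|\nabla h|^2=r^2+h^2j^{-2}=2\rho h\,(1+O(r)).
\]
Taking the divergence of $\rho\nabla\rho$ and adding $\rho\Delta s$, we get
\[
 \rho\Delta h=n-j^{-1}+j^{-2}-|\nabla\rho|^2+h\Delta s=n-1+O(r).
\]
Since $U^m$ is a constant multiple of $h^{-q}$,
\[
 \Delta U^m=\frac{qU^m}{\rho h}\Big(p\,\frac{\rho|\nabla h|^2}h-\rho\Delta h\Big)
 =\frac{U_t}B\big(2p-(n-1)+O(r)\big).\qedhere
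\]
\end{proof}

\subsection{Neighborhoods of the singular set}
Put $G:=(2-\sigma)h$ on $N$. There $2-\sigma\ge\max\{1,|\sigma|\}\ge\rho/2$, and $-\sigma h\le r^2/2$ by \eqref{eq:h}. Therefore
\begin{equation}\label{eq:G}
 r^2\le2\rho h\le4G,\qquad \sigma\le h\le G\le3r+4\sigma_+ .
\end{equation}
For $0<a\le a_0:=r_0^2/8$, let
\[
 N_a:=\{(x,t)\in N;\ G\le a\}.
\]
On this set $r\le2\sqrt a<r_0$ and $\sigma\le a<1$. So $N_a$ is closed in $Q$, and $G=a$ on its boundary in $Q$.

\section{Comparison functions}
Write $Pw:=w_t-\Delta w^m$. This section is devoted to the following statement.

\begin{proposition}\label{pro:comp}
Under the assumptions of Theorem \ref{th:main}, the following hold.
\begin{itemize}
\item[{\rm(i)}] For $\Lambda\ge1$ and $0<\varepsilon<1$ there is $a\in(0,a_0]$ such that the functions
\[
 u^\pm:=(1\pm\varepsilon)\,U\,\big[1\pm\Lambda(G/a)^q\big]_+^{1/m}
\]
satisfy $Pu^+>0$ in $N_a$ and $Pu^-<0$ in $N_a\cap\{u^->0\}$.
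\item[{\rm(ii)}] There are $Z\in C^{2,1}(Q)$ and $\Lambda\ge2$ such that $Z\ge1$ and $PZ>0$ in $Q$, and $2U\le Z\le\Lambda U$ in $N$.
\end{itemize}
\end{proposition}

\subsection{Super- and sub-solution near $\Gamma(t)$}
\begin{proof}[Proof of Proposition \ref{pro:comp} {\rm(i)}]
We have $u^\pm=(1\pm\varepsilon)[U^m\pm E]_+^{1/m}$, where $E:=\Lambda(G/a)^qU^m$ is a constant multiple of $(2-\sigma)^q$. Thus $E_t>0$, and $|\Delta E|\le CE$ by \eqref{eq:geo}. In $N_a$, Lemma \ref{lem:U} and \eqref{eq:G} give $E\le\Lambda U^m\le C\Lambda aU_t$ and $r\le2\sqrt a$. Hence, where $u^\pm>0$,
\begin{align*}
 \Delta(u^\pm)^m&=(1\pm\varepsilon)^m\big(1+O(\Lambda\sqrt a)\big)U_t,\\
 u^\pm_t&=\frac{1\pm\varepsilon}m\,(U^m\pm E)^{\frac1m-1}\big((U^m)_t\pm E_t\big).
\end{align*}
The second line shows that $u_t^+\ge(1+\varepsilon)U_t$ and $u_t^-\le(1-\varepsilon)U_t$. So
\[
 \pm Pu^\pm\ge\big(|(1\pm\varepsilon)-(1\pm\varepsilon)^m|-C\Lambda\sqrt a\big)U_t,
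\]
which is positive for small $a$.
\end{proof}

\subsection{Super-solution on $Q$}
Condition \ref{con:sep} enters through the next lemma.

\begin{lemma}\label{lem:J}
The function $J(x,t):=\int_{-\infty}^td(x,\tau)^{-2}\,d\tau$ is finite on $Q$, and $C^{-1}\le h\,(1+J)\le C$ on $N$.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be a point of $\Gamma$ nearest to $x$, and substitute $\ell=s-c\tau$. Since $|\xi(s)-\xi(s')|\le2|x-\xi(s')|$ for all $s'$, we have $d(x,\tau)\ge g(s,\ell)/2$. So the range $\ell\ge1$ contributes at most $4M/c$ to $J$. The remaining range is bounded, and $d(x,\tau)\ge d(x,t)>0$ on it. Thus $J$ is finite.

Let $(x,t)\in N$. By \eqref{eq:d}, $d(x,\tau)\le r+\ell_+$ for all $\ell$, and $d(x,\tau)\ge r_0(r+\ell_+)/2$ for $\ell\le1$. Hence $C^{-1}I\le J\le C(I+1)$, where
\[
 I:=\int_\sigma^\infty\frac{d\ell}{(r+\ell_+)^2}=
 \begin{cases}1/(r+\sigma)&\text{if }\sigma\ge0,\\ (r+|\sigma|)/r^2&\text{if }\sigma<0.\end{cases}
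\]
In these two cases $h=\rho+\sigma$ and $h=r^2/(\rho+|\sigma|)$, respectively, so $1/2\le hI\le2$. As $h<3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:comp} {\rm(ii)}]
We first smooth $d^{-2}$ in $x$, in the manner of the regularized distance (cf.\ \cite[Chapter VI]{St}). Fix $\eta\in C_c^\infty(\{|z|<1/2\})$ with $\eta\ge0$ and $\eta=1$ for $|z|\le1/4$. For $(x,t)\in Q$, set
\[
 \omega(x,t):=\int_{\mathbb R^n\setminus\Gamma(t)}\eta\Big(\frac{x-z}{d(z,t)}\Big)\,d(z,t)^{-n-2}\,dz .
\]
Write $d=d(x,t)$ and recall that $d(\cdot,t)$ is $1$-Lipschitz. The integrand vanishes unless $2d/3<d(z,t)<2d$ and $|x-z|<d$, and the factor $\eta$ equals $1$ if $|x-z|\le d/5$. Hence $\omega$ and its $x$-derivatives are continuous on $Q$, and
\[
 \omega\ge C^{-1}d^{-2},\qquad |\nabla^i\omega|\le Cd^{-2-i}\quad(i=0,1,2).
\]

Now let $V(x,t):=1+\int_{-\infty}^t\omega(x,\tau)\,d\tau$, which is comparable to $1+J$. If $|x'-x|\le d(x,t)/2$ and $\tau\le t$, then $d(x',\tau)\ge d(x,\tau)/2$. So dominated convergence gives $V\in C^{2,1}(Q)$. Since $d(x,\tau)\ge d(x,t)$ for $\tau\le t$,
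\[
 V_t\ge C^{-1}d^{-2},\qquad |\nabla V|\le Cd^{-1}V,\qquad |\Delta V|\le Cd^{-2}V .
\]
Therefore $\Delta V^q\le Cd^{-2}V^q\le C(V^p)_t$. For a large constant $L\ge1$, the function $Z:=LV^p$ satisfies
\[
 PZ\ge(L-CL^m)(V^p)_t>0 .
\]
By Lemma \ref{lem:J}, $V^p$ is comparable to $U$ on $N$. We enlarge $L$ so that $Z\ge2U$ there, and then choose $\Lambda$.
\end{proof}

\section{Proof of the main theorem}
Equation \eqref{eq:fde} is uniformly parabolic as long as $u$ stays between positive constants. We use two facts from the classical theory \cite[Chapters III--V]{LSU}.
\begin{itemize}
\item[(A)] In a cylinder with smooth bounded base, positive continuous data on the parabolic boundary determine a unique positive classical solution which is continuous up to the boundary. It lies between the minimum and the maximum of the data.
\item[(B)] A sequence of classical solutions which is locally uniformly bounded above and away from zero has a subsequence converging in $C^{2,1}_{\rm loc}$.
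\end{itemize}
Comparison is needed only in its elementary strict form.
\begin{itemize}
\item[(C)] Let $v\ge0$ and $w>0$ be continuous on a compact set $F\subset\mathbb R^{n+1}$, with $v<w$ on the parabolic boundary of $F$. If $Pv<Pw$ holds classically at all other points of $F$ where $v>0$, then $v<w$ in $F$.
\end{itemize}
Indeed, at an earliest point of contact we would have $v_t\ge w_t$ and $\Delta v^m\le\Delta w^m$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $Z$ and $\Lambda$ from Proposition \ref{pro:comp} (ii). For this $\Lambda$ and each $\varepsilon$, take $a=a(\varepsilon)$ and $u^\pm=u^\pm_\varepsilon$ from (i). Call a function $w$ on a subset of $Q$ \emph{admissible} if, wherever it is defined,
\begin{equation}\label{eq:adm}
 \Lambda^{-1}\le w<Z,\qquad\text{and}\qquad
 u_\varepsilon^-<w<u_\varepsilon^+\ \text{ on }N_{a(\varepsilon)}\ \text{ for all }\varepsilon .
\end{equation}
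By Tietze's theorem, $U/Z$ extends from $N_{a_0}$ to a continuous function $Q\to[\Lambda^{-1},1/2]$. Multiplying it by $Z$, we obtain an admissible $\phi\in C(Q)$.

\emph{In a closed cylinder contained in $Q$, a solution $w$ with admissible data is admissible.} Indeed, (A) and (C) give $\Lambda^{-1}\le w<Z$. On $\{G=a\}$ it follows that
\[
 u^-=0<w<Z\le\Lambda U<u^+ .
\]
So (C), applied in the intersection of the cylinder with $N_a$, gives $u^-<w<u^+$ there.

We now exhaust $Q$ by stacks of cylinders. Fix $k\in\mathbb N$ and let $t_i:=i/k$. For $-k^2\le i<k^2$, choose a smooth bounded open set $\Omega_i$ such that $\overline{\Omega_i}\times[t_i,t_{i+1}]\subset Q$ and
\[
 \Omega_i\supset A_i:=\{x;\ |x|\le k,\ \operatorname{dist}((x,t_i),\mathbb R^{n+1}\setminus Q)\ge2/k\}.
\]
Define $w_k$ by solving \eqref{eq:fde} successively in the cylinders $\Omega_i\times(t_i,t_{i+1}]$ with lateral data $\phi$. The initial value is $\phi$ in the first cylinder and $\chi_iw_k(\cdot,t_i)+(1-\chi_i)\phi(\cdot,t_i)$ in the later ones. Here $\chi_i\in C_c(\Omega_{i-1}\cap\Omega_i;[0,1])$ equals $1$ on $A_{i-1}\cap A_i$. By induction, all these data are continuous and admissible, so $w_k$ is admissible.

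On any open set with compact closure in $Q$, the function $w_k$ is defined and continuous for large $k$. It is a classical solution there, also across the planes $t=t_i$, as one sees by applying (A) to a small cylinder crossing such a plane and to its two halves. By (B) and a diagonal argument, a subsequence converges to a solution $u\in C^{2,1}(Q)$. It satisfies $u\ge\Lambda^{-1}$, and $u_\varepsilon^-\le u\le u_\varepsilon^+$ on $N_{a(\varepsilon)}$ for all $\varepsilon$.

Finally, fix $\varepsilon$ and let $a=a(\varepsilon/2)$. If $0<r\le\delta<r_0$ and $\sigma\le\delta$, then $G\le7\delta$ by \eqref{eq:G}. For small $\delta$, all such points lie in $N_a$ and satisfy
\[
 u^\pm_{\varepsilon/2}/U=(1\pm\varepsilon/2)\big[1\pm\Lambda(G/a)^q\big]^{1/m}\in[1-\varepsilon,1+\varepsilon].
\]
This proves \eqref{eq:est}.
\end{proof}

\section{Necessity of separation}
We show that an old part of the singular set makes $u$ large at a distance. This contradicts the upper bound in \eqref{eq:est} if the head passes too close to that part.

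\begin{proof}[Proof of Theorem \ref{th:nec}]
Let $s_1-s_0\ge1$, and put
\[
 x_1:=\xi(s_1),\qquad D:=|x_1-\xi(s_0)|,\qquad t_0:=s_0/c,\qquad t_1:=(s_1-\delta/2)/c .
\]
In this proof the constants $C$ and $\gamma$ may depend on $\varepsilon$ and $\delta$, but not on $s_0$ or $s_1$. By continuity, \eqref{eq:est} also holds where $r=0$ and $0<\sigma<\delta$. As $h(x_1,t_1)=\delta$, we have
\begin{equation}\label{eq:head}
 u(x_1,t_1)\le C .
\end{equation}

\emph{Step 1: a sub-solution.} For $D\le\lambda\le2D$, let $z(\lambda):=\xi(s)$, where $s\le s_0$ is the largest parameter with $|\xi(s)-x_1|=\lambda$. This parameter exists because $|\xi(s)|\to\infty$. It is monotone in $\lambda$, so $z$ is measurable. For $x\notin\Gamma(t_0)$, set
\[
 f(x):=\int_D^{2D}|x-z(\lambda)|^{-2q-1}\,d\lambda .
\]
Then $f(x_1)=C^{-1}D^{-2q}$, and $f\to0$ at infinity. Since $2q+3-n=B$,
\[
 \Delta f=(2q+1)B\int_D^{2D}|x-z(\lambda)|^{-2q-3}\,d\lambda .
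\]
Following Hedberg \cite{He}, we split $f$ at a radius $R>0$. Because $|x-z(\lambda)|\ge\big||x-x_1|-\lambda\big|$, the part where $|x-z(\lambda)|\ge R$ is at most
\[
 \int_{\mathbb R}\max\{R,|b|\}^{-2q-1}\,db=(2+1/q)R^{-2q}.
\]
The other part is at most $CR^2\Delta f$, and it vanishes if $R=d_0:=d(x,t_0)$. Taking first $R=d_0$, and then $R$ with $(2+1/q)R^{-2q}=f(x)/2$, we obtain
\[
 f\le Cd_0^{-2q},\qquad \Delta f\ge C^{-1}f^{1+1/q}=C^{-1}f^{1/m}.
\]
For $t\ge t_0$ and small $\gamma>0$, define
\[
 v(x,t):=\gamma\,(t-t_0)^p\big[f(x)-f(x_1)/2\big]_+^{1/m}.
\]
Then $v\le C\gamma\,((t-t_0)/d_0^2)^p$. Where $v>0$,
\[
 Pv\le(p\gamma-C^{-1}\gamma^m)(t-t_0)^qf^{1/m}<0 .
\]

\emph{Step 2: comparison.} Let $t_0\le t\le t_1$. Choose $a\in(0,a_0]$ with $2\sqrt a<\delta$ and $a(t_1-t_0)\le r_0^2$. By \eqref{eq:G}, $u\ge(1-\varepsilon)U$ on $N_a$.

We claim that $h\,(t-t_0)\le Cd_0^2$ on $N_a$. If $d_0\ge r_0$, this follows from $h\le a$. Otherwise \eqref{eq:d} gives $r\le d_0$ and $\sigma(x,t_0)\le2d_0$, so that, by \eqref{eq:h},
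\[
 2ch\,(t-t_0)=2h\,\sigma(x,t_0)+r^2-h^2\le4hd_0-h^2+d_0^2\le5d_0^2 .
\]
The claim gives $v\le C\gamma U$ on $N_a$. Hence $v<u$ there once $\gamma$ is fixed small enough.

Take $R_1>|x_1|$ such that $v=0$ for $|x|\ge R_1$. By \eqref{eq:G}, the set
\[
 F:=\{(x,t)\in Q;\ |x|\le R_1,\ t_0\le t\le t_1\}\setminus\{(x,t)\in N;\ G<a\}
\]
is compact. At each point of its parabolic boundary, either $v=0$ or $G=a$. So (C) gives $v<u$ in $F$ as well. Since $c(t_1-t_0)\ge(s_1-s_0)/2$, we conclude from \eqref{eq:head} that
\[
 C^{-1}\gamma\Big(\frac{s_1-s_0}{D^2}\Big)^p\le v(x_1,t_1)<u(x_1,t_1)\le C .
\]
This is \eqref{eq:sqrt}.
\end{proof}

\section{Discussion}
The obstruction in Theorem \ref{th:nec} is global. Near the singular set, the assertion of \cite{FKTY} remains true for every curve satisfying Condition \ref{con:curve}, because the proof of Proposition \ref{pro:comp} (i) does not use Condition \ref{con:sep}. To see this, apply that statement with $\Lambda=1$ and $\varepsilon/2$. Repeat Section 4 in the open set $O:=\{G<a\}$ in place of $Q$, with $\phi=U$, and replace \eqref{eq:adm} by $w\ge\inf_OU>0$ and $u^-<w<u^+$. The result is a solution in $O$, defined for all times and satisfying \eqref{eq:est}. What can fail is the existence of such a solution in all of $Q$.

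For solutions in $Q$, it is sufficient that the functions $g(s,\cdot)^{-2}$ be bounded in $L^1(1,\infty)$, uniformly in $s$. By \eqref{eq:sqrt}, it is necessary that they be bounded in weak $L^1$. We have not decided which curves between these two conditions carry a solution satisfying \eqref{eq:est}.

\appendix
\section{The curve tends to infinity}\label{sec:app}
We show that Condition \ref{con:curve} implies $|\xi(s)|\to\infty$ as $|s|\to\infty$. This is needed neither for Theorem \ref{th:main} nor for the U-shaped counterexample.

By (ii), $\Gamma$ is closed, and so the nearest point map $\pi(x):=\xi(s(x))$ is continuous on $T$. Fix $x_0\in\Gamma$ and let $\psi(s):=|\xi(s)-x_0|^2$. On $\{\psi<r_0^2\}$ we have $\psi''>1$, so this set is a countable union of disjoint bounded open intervals $I_k$. The sets $F_k:=I_k\cap\{\psi\le r_0^2/4\}$ are compact. The ball $X:=\{|x-x_0|\le r_0/4\}$ is the union of the disjoint closed sets $X\cap\pi^{-1}(\xi(F_k))$.

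By Sierpi\'nski's theorem \cite{Si}, if a compact connected metric space is a countable union of disjoint closed sets, then only one of them is nonempty. Hence $\xi^{-1}(X)$ lies in a single $F_k$ and is bounded. Every bounded part of $\Gamma$ is covered by finitely many such balls, which proves the assertion.

\end{document}
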